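\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\GKdim}{GKdim}
\newcommand{\Num}{\mathrm{Num}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\gs}{{\sigma}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{A short proof of the criterion for $\sigma$-ampleness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twisted homogeneous coordinate rings are well behaved when they come from a
$\sigma$-ample divisor. Keeler showed that a divisor $D$ on a projective scheme is
$\sigma$-ample exactly when the automorphism $\sigma$ is quasi-unipotent and one of
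the sums $D+\sigma D+\dots+\sigma^{m-1}D$ is ample.

We give a short proof of this theorem in its full generality. After the usual
translation into intersection numbers, one implication comes from a telescoping sum
and the other from the binomial theorem. No ring theory, Riemann-Roch formula,
Perron-Frobenius theorem or convex geometry is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Many of the graded rings of noncommutative projective geometry are understood through
the twisted homogeneous coordinate rings of \cite{ATV,AV}. The data for such a ring
are a projective scheme $X$ over an algebraically closed field $k$, an automorphism
$\gs$ of $X$, and an invertible sheaf $\LL$. Writing $\F^\gs$ for $\gs^*\F$, one puts
\[
\LL_m=\LL\otimes\LL^{\gs}\otimes\dots\otimes\LL^{\gs^{m-1}},
\qquad
B(X,\gs,\LL)=\bigoplus_{m\geq 0}H^0(X,\LL_m),
\]
with product $a\cdot b=a\otimes b^{\gs^m}$ for $a$ of degree $m$.

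Artin and Van den Bergh \cite{AV} identified the appropriate positivity condition.
The sheaf $\LL$ is \emph{right $\gs$-ample} when every coherent sheaf $\F$ satisfies
\[
H^q(X,\F\otimes\LL_m)=0 \qquad (q>0,\ m\gg 0).
\]
It is \emph{left $\gs$-ample} when the same holds with $\LL_m\otimes\F^{\gs^m}$ in
place of $\F\otimes\LL_m$. These terms are applied to a Cartier divisor $D$ by taking
$\LL=\OO_X(D)$.

Say that $\gs$ is \emph{quasi-unipotent} if its action on divisors modulo numerical
equivalence has only roots of unity as eigenvalues. The following criterion was found
for smooth surfaces in \cite[Theorem~1.7]{AV}, and in general by Keeler
\cite[Theorem~1.3]{Ke1}. Our purpose is to give it a simpler proof.

\begin{theorem}[Keeler; see Remark~\ref{rem:main}]\label{th:main}
For an automorphism $\gs$ of a projective scheme $X$ and a Cartier divisor $D$ on $X$,
the following are equivalent:
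\begin{enumerate}
\item $D$ is right $\gs$-ample.
\item $\gs$ is quasi-unipotent, and there is an $m>0$ for which
$D+\gs D+\dots+\gs^{m-1}D$ is ample.
\end{enumerate}
\end{theorem}

The proof in \cite{Ke1} begins by using Fujita's vanishing theorem to restate
$\gs$-ampleness as a numerical condition. That step has nothing to do with the
automorphism, and we keep it, with a proof, in \S\ref{S:reductions}. The substance of
the theorem lies in the two numerical implications which remain.

To show that $\gs$ must be quasi-unipotent, \cite[\S3]{Ke1} takes a nef eigenvector
from the Perron-Frobenius theorem for cones \cite{V}. The Riemann-Roch formula on a
curve then shows that the coordinate ring would otherwise grow exponentially. This is
impossible, because the ring is right noetherian \cite{AV} and such rings have
subexponential growth \cite{SZ}. A second argument is outlined in
\cite[Remark~3.5]{Ke1}, and estimates of that kind are worked out for finite
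endomorphisms by Keeler and Retert \cite[\S4]{KR}. It avoids rings, but needs a finer
form of the theorem of \cite{V} and the asymptotics of Jordan blocks. For the converse,
\cite[\S4]{Ke1} applies Carath\'eodory's theorem to the cone spanned by the orbit of
$D$, and then inducts on the order of nilpotence of a test divisor. The extension to
noetherian base rings in \cite{Ke2} largely follows the plan of \cite{Ke1}.

We replace each of these arguments by one identity. Let $Q$ be the numerical action of
a suitable power of $\gs$, let $A$ be ample, and let $S=A+QA+\dots+Q^{n-1}A$. In
\S\ref{S:nq}, the identity
\[
Q^{-1}S-S=Q^{-1}A-Q^{n-1}A
\]
shows that if $S$ is very positive, then $Q^{-1}$ can expand it only slightly. This
bounds the eigenvalues. In \S\ref{S:q}, where $(I-Q)^r=0$, we sum the identities
\[
(I-Q^j)^rA=0
\]
over $j$. The result is an explicit lower bound for $S$, linear in $n$.

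Both devices are familiar elsewhere. The first combines the near invariance of long
orbit sums, as used in ergodic theory, with the easy Collatz-Wielandt upper bound for a
spectral radius. The second, averaging a finite difference over its step, is standard
in approximation theory. We do not know of an earlier use of them to prove
Theorem~\ref{th:main}. In \S\ref{S:cor} we recall how the theorem gives the
consequences listed in \cite[Theorem~1.2]{Ke1}.

\section{Reductions}\label{S:reductions}

The field $k$ has any characteristic, and $X$ may be reducible or non-reduced.
Divisors are Cartier, and curves are closed and integral. The group $A^1_{\Num}(X)$ of
divisors modulo numerical equivalence is free of finite rank
\cite[p.~305, Remark~3]{K}. By definition, the linear forms $E\mapsto(E.C)$ given by
curves $C$ have no common kernel on this group, so they span its dual over $\QQ$.
Hence every non-zero $v\in A^1_{\Num}(X)\otimes\CC$ has $(v.C)\neq0$ for some $C$.

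For divisors, or rational combinations of them, we write
\[
E\leq E' \quad\text{if}\quad (E.C)\leq(E'.C)\text{ for every curve }C.
\]
Thus $E\geq0$ means that $E$ is nef. Globally generated divisors and ample divisors are
nef, and adding either kind to an ample divisor gives an ample divisor
\cite[Exercise~II.7.5]{H}. If $A$ is ample and $E$ is any divisor, then $cA\pm E$ are
globally generated for all large integers $c$, so
\begin{equation}\label{eq:unit}
-cA\leq E\leq cA \qquad (c\gg0).
\end{equation}

Let $P$ denote pullback by $\gs$, both on divisors and on $A^1_{\Num}(X)$. The maps $P$
and $P^{-1}$ preserve ampleness. They also preserve $\leq$, because
$(PE.C)=(E.\gs(C))$. Fix a divisor $D$ and set
\[
\Delta_m=D+PD+\dots+P^{m-1}D,\qquad \Delta_0=0,
\]
so that $\LL_m=\OO_X(\Delta_m)$ for $\LL=\OO_X(D)$. Collecting the terms in blocks of
length $e$ gives
\begin{equation}\label{eq:blocks}
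\Delta_{en}=A+QA+\dots+Q^{n-1}A,\qquad\text{where } A=\Delta_e,\ Q=P^e.
\end{equation}
In particular, if $\Delta_e$ is ample, then so is $\Delta_{en}$ for every $n\geq1$.

\begin{remark}\label{rem:convention}
The divisor $\gs D$ in Theorem~\ref{th:main} is the image $P^{-1}D$ of $D$. The sum
appearing there is therefore $P^{-(m-1)}\Delta_m$, which is ample exactly when
$\Delta_m$ is.
\end{remark}

We quote two standard results on cohomology. In both, $H$ is a very ample divisor and
$\F$ is a coherent sheaf on $X$.

\begin{lemma}[Castelnuovo-Mumford {\cite[Lecture~14]{M}}]\label{lem:CM}
If $H^q(X,\F\otimes\OO_X(-qH))=0$ for every $q>0$, then $\F$ is globally
generated.\qed
\end{lemma}

\begin{lemma}[Fujita {\cite[p.~520, Theorem~1]{Fuj}}]\label{lem:Fujita}
There is an integer $c$ such that $H^q(X,\F\otimes\OO_X(E))=0$ for every $q>0$ and
every divisor $E\geq cH$.\qed
\end{lemma}

They yield the following version of \cite[Proposition~2.3]{Ke1}, whose forward
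direction goes back to \cite[Proposition~3.2]{AV}.

\begin{prop}\label{prop:numerical}
The divisor $D$ is right $\gs$-ample if and only if each divisor $E$ satisfies
$E\leq\Delta_m$ for $m\gg0$. In that case $\Delta_m$ is ample for $m\gg0$.
\end{prop}

\begin{proof}
Fix a very ample $H$. Suppose that $D$ is right $\gs$-ample, and apply the definition
to the sheaves $\OO_X(-E-qH)$ with $1\leq q\leq\dim X$. By Lemma~\ref{lem:CM},
$\Delta_m-E$ is globally generated, hence nef, for $m\gg0$. The case $E=H$ shows that
$\Delta_m$ is ample for $m\gg0$. Conversely, given $\F$, take $c$ as in
Lemma~\ref{lem:Fujita}. Then $cH\leq\Delta_m$ for $m\gg0$, which gives the required
vanishing.
\end{proof}

\section{The non-quasi-unipotent case}\label{S:nq}

Here we show that there are no right $\gs$-ample divisors unless $\gs$ is
quasi-unipotent. We need a classical observation.

\begin{lemma}[Kronecker]\label{lem:Kronecker}
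If the eigenvalues of $T\in\mathrm{GL}_\ell(\ZZ)$ all have absolute value at most $1$,
then they are roots of unity.
\end{lemma}

\begin{proof}
The characteristic polynomials of $T,T^2,\dots$ have bounded integer coefficients, so
only finitely many occur. Thus each eigenvalue, which is non-zero, has only finitely
many distinct powers.
\end{proof}

\begin{theorem}\label{th:necessary}
If $D$ is right $\gs$-ample, then $\gs$ is quasi-unipotent.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:numerical}, there is an $e\geq1$ with $A=\Delta_e$ ample. Put
$Q=P^e$, and let $t$ be any positive integer. The same proposition gives an $n\geq1$
such that the ample divisor $S=\Delta_{en}$ satisfies $tQ^{-1}A\leq S$. Since
$Q^{n-1}A\geq0$, Equation~\eqref{eq:blocks} gives
\[
Q^{-1}S=S+Q^{-1}A-Q^{n-1}A\leq(1+1/t)S.
\]
Iterating, $Q^{-j}S\leq(1+1/t)^jS$ for all $j\geq0$.

Let $E$ be a divisor and $C$ a curve. By \eqref{eq:unit} we have $-cS\leq E\leq cS$ for
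some $c>0$, and applying $Q^{-j}$ yields
\[
|(Q^{-j}E.C)|\leq c\,(1+1/t)^j\,(S.C).
\]
By linearity, $(Q^{-j}v.C)=O\bigl((1+1/t)^j\bigr)$ as $j\to\infty$, for each
$v\in A^1_{\Num}(X)\otimes\CC$.

Now let $v$ be an eigenvector of $P^{-1}$ with eigenvalue $\lambda$, and choose $C$
with $(v.C)\neq0$. Then $(Q^{-j}v.C)=\lambda^{ej}(v.C)$, so $|\lambda|^e\leq1+1/t$. As
$t$ was arbitrary, $|\lambda|\leq1$. By Lemma~\ref{lem:Kronecker}, the eigenvalues of
$P^{-1}$, and hence those of $P$, are roots of unity.
\end{proof}

\section{The quasi-unipotent case}\label{S:q}

The converse rests on the following inequality.

\begin{lemma}\label{lem:binomial}
Let $Q$ be a power of $P$ such that $(I-Q)^r=0$ on $A^1_{\Num}(X)$, where $r\geq1$, and
let $A$ be a nef divisor. Then for all integers $t\geq1$ and $n>rt$,
\[
tA\leq 2^r\,(A+QA+\dots+Q^{n-1}A).
\]
\end{lemma}

\begin{proof}
Since $I-Q$ divides $I-Q^j$, we have $(I-Q^j)^r=0$ for every $j\geq1$. All the classes
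$Q^lA$ are nef, so expanding gives, in $A^1_{\Num}(X)$,
\[
A=\sum_{i=1}^r(-1)^{i-1}\binom{r}{i}Q^{ij}A\leq\sum_{i=1}^r\binom{r}{i}Q^{ij}A.
\]
Adding these inequalities for $j=1,\dots,t$, we obtain
\[
tA\leq\sum_{i=1}^r\binom{r}{i}\bigl(Q^iA+Q^{2i}A+\dots+Q^{ti}A\bigr).
\]
For each $i$, the exponents $i,2i,\dots,ti$ are distinct and less than $n$. So each
inner sum is at most $A+QA+\dots+Q^{n-1}A$. The binomial coefficients add up to less
than $2^r$, and the lemma follows.
\end{proof}

\begin{theorem}\label{th:sufficient}
If $\gs$ is quasi-unipotent and $\Delta_e$ is ample for some $e>0$, then $D$ is right
$\gs$-ample.
\end{theorem}

\begin{proof}
By \eqref{eq:blocks} we may replace $e$ by a multiple, and so assume that $Q=P^e$ is
unipotent on $A^1_{\Num}(X)$ while $A=\Delta_e$ is still ample. Say $(I-Q)^r=0$ with
$r\geq1$.

Given a divisor $E$, use \eqref{eq:unit} to choose an integer $c\geq1$ with
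$P^{-s}(E-\Delta_s)\leq cA$ for all $0\leq s<e$. Lemma~\ref{lem:binomial}, with
$t=2^rc$, shows that $cA\leq\Delta_{en}$ whenever $n>2^rrc$. For these $n$ and $s$,
\[
E\leq\Delta_s+P^s(cA)\leq\Delta_s+P^s\Delta_{en}=\Delta_{en+s}.
\]
Thus $E\leq\Delta_m$ for all $m\gg0$, and Proposition~\ref{prop:numerical} applies.
\end{proof}

\begin{remark}\label{rem:main}
In view of Remark~\ref{rem:convention}, the proof of Theorem~\ref{th:main} is complete.
Proposition~\ref{prop:numerical} and Theorem~\ref{th:necessary} give
$(1)\Rightarrow(2)$, and Theorem~\ref{th:sufficient} gives $(2)\Rightarrow(1)$.
\end{remark}

\section{Corollaries}\label{S:cor}

We finish with the three parts of \cite[Theorem~1.2]{Ke1}. The deductions are in
substance those of \cite[\S\S5--6]{Ke1}.

\begin{cor}\label{cor:leftright}
A divisor is left $\gs$-ample exactly when it is right $\gs$-ample.
\end{cor}

\begin{proof}
The pullback of $\LL_m\otimes\F^{\gs^m}$ by $\gs^{-(m-1)}$ is
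$\F^\gs\otimes\LL\otimes\LL^{\gs^{-1}}\otimes\dots\otimes\LL^{\gs^{-(m-1)}}$. So left
$\gs$-ample means the same as right $\gs^{-1}$-ample. By Remark~\ref{rem:convention},
condition (2) of Theorem~\ref{th:main} is unchanged when $\gs$ is replaced by
$\gs^{-1}$.
\end{proof}

We may therefore drop the words left and right. Since $X$ has an ample divisor, the
next statement is immediate from Theorem~\ref{th:main}.

\begin{cor}
If $\gs$ is quasi-unipotent, then $\gs$-ample divisors exist, and they include all
ample divisors. Otherwise there are none.\qed
\end{cor}

\begin{cor}
If $D$ is $\gs$-ample, then $B=B(X,\gs,\OO_X(D))$ is noetherian on both sides, and its
GK-dimension is an integer.
\end{cor}

\begin{proof}
By \cite[Theorem~1.4]{AV}, right (resp.\ left) $\gs$-ampleness makes $B$ a finitely
generated right (resp.\ left) noetherian algebra. So the first claim follows from
Corollary~\ref{cor:leftright}.

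For the second, choose $e\geq1$ with $P^e$ unipotent. For fixed $0\leq s<e$, the class
\[
\Delta_{en+s}=\Delta_s+\sum_{i\geq0}\binom{n}{i+1}P^s(P^e-I)^i\Delta_e
\]
in $A^1_{\Num}(X)$ is a polynomial in $n$. The Euler characteristic $\chi(\OO_X(E))$
depends only on the numerical class of $E$, and is a polynomial function of that class
\cite[Chapter~I, \S1 and Chapter~II, \S2]{K}. Since $\dim B_m=\chi(\OO_X(\Delta_m))$
for $m\gg0$, each of the $e$ functions $n\mapsto\dim B_{en+s}$ is eventually a
polynomial. Let $d$ be the largest of their degrees. As $B$ is finitely generated,
\cite[Lemma~6.1]{KL} gives
\[
\GKdim B=\limsup_{m\to\infty}\,\log_m\sum_{i\leq m}\dim B_i=d+1.\qedhere
\]
\end{proof}

\begin{thebibliography}{ATV}

\bibitem[ATV]{ATV}
M.~Artin, J.~Tate, and M.~Van~den Bergh, \emph{Some algebras associated to
automorphisms of elliptic curves}, The Grothendieck Festschrift, Vol.~I,
Birkh\"auser, Boston, 1990, pp.~33--85.

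\bibitem[AV]{AV}
M.~Artin and M.~Van~den Bergh, \emph{Twisted homogeneous coordinate rings},
J. Algebra \textbf{133} (1990), 249--271.

\bibitem[F]{Fuj}
T.~Fujita, \emph{Vanishing theorems for semipositive line bundles}, Algebraic geometry
(Tokyo-Kyoto, 1982), Lecture Notes in Math., vol.~1016, Springer, Berlin, 1983,
pp.~519--528.

\bibitem[H]{H}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Math., vol.~52, Springer,
New York, 1977.

\bibitem[Ke1]{Ke1}
D.~S. Keeler, \emph{Criteria for $\sigma$-ampleness}, J. Amer. Math. Soc. \textbf{13}
(2000), 517--532; arXiv:math/9912051.

\bibitem[Ke2]{Ke2}
D.~S. Keeler, \emph{Ample filters of invertible sheaves}, J. Algebra \textbf{259}
(2003), 243--283; arXiv:math/0108068.

\bibitem[KR]{KR}
D.~S. Keeler and K.~Retert, \emph{Noncommutative ampleness from finite endomorphisms},
2015, arXiv:1502.01668.

\bibitem[K]{K}
S.~L. Kleiman, \emph{Toward a numerical theory of ampleness}, Ann. of Math. (2)
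\textbf{84} (1966), 293--344.

\bibitem[KL]{KL}
G.~R. Krause and T.~H. Lenagan, \emph{Growth of algebras and Gelfand-Kirillov
dimension}, revised ed., Amer. Math. Soc., Providence, RI, 2000.

\bibitem[M]{M}
D.~Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of Math. Studies,
no.~59, Princeton Univ. Press, Princeton, NJ, 1966.

\bibitem[SZ]{SZ}
D.~R. Stephenson and J.~J. Zhang, \emph{Growth of graded Noetherian rings}, Proc. Amer.
Math. Soc. \textbf{125} (1997), 1593--1605.

\bibitem[V]{V}
J.~S. Vandergraft, \emph{Spectral properties of matrices which have invariant cones},
SIAM J. Appl. Math. \textbf{16} (1968), 1208--1222.

\end{thebibliography}

\end{document}
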